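```latex
\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{url}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\lca}{\operatorname{lca}}
\newcommand{\key}{\operatorname{key}}
\newcommand{\bit}{\operatorname{bit}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\up}{\operatorname{up}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}

\title{Covering ternary permutation constraints by any number of linear orders or phylogenetic trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a set $\Pi$ of permutations of three symbols, the problem $k$-$\Pi$ asks for $k$ linear orders such that each of a given collection of ordered triples follows a pattern from $\Pi$ in at least one of the orders. Van Iersel, Kelk, Leki\'c and Linz classified the eleven problems of this kind for $k=2$, and showed that the analogous problem for rooted triplets and three phylogenetic trees is NP-complete. We prove their conjectures that the same classification holds, and that $k$-{\sc Tree Compatibility} is NP-complete, for every $k\geq 2$. Our main result is stronger. For every fixed $k$, it is NP-hard to distinguish non-betweenness instances that can be satisfied by one linear order from those that cannot be satisfied by $k$. Consequently, it is NP-hard to distinguish triplet sets that are displayed by two caterpillars from those that are not displayed by any $k$ trees. We also show that the number of trees needed to display all triplets on $n$ leaves is $\log\log n+\frac12\log\log\log n+O(\log\log\log\log n)$.
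\end{abstract}

\section{Introduction}

In a \emph{ternary permutation} constraint satisfaction problem (CSP) we are given ordered triples of variables, and we wish to arrange the variables on a line so that every triple appears in one of the patterns allowed by a fixed set $\Pi\subseteq S_3$. Betweenness and non-betweenness are familiar examples. Up to symmetry there are eleven non-trivial choices $\Pi_0,\ldots,\Pi_{10}$, whose complexity was determined by Guttmann and Maucher~\cite{GM}. Van Iersel, Keli\'{}\hspace{0pt}k's co-authors and Kelk studied the covering version in~\cite{IKLL}: in the problem $k$-$\Pi$ we may use $k$ linear orders, and a triple only has to be satisfied by one of them. They showed that five of the problems 2-$\Pi_i$ are trivial, that the other six are NP-complete, and that 3-$\Pi_1$ is NP-complete. Several of their reductions depend on gadgets verified by computer, and they conjectured that all six problems remain NP-complete for every $k\geq 2$.

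In this article we prove that conjecture (Theorem~\ref{t:class} and Table~\ref{tab:summary}). For $\Pi_0$ and $\Pi_5$, a short reduction from graph coloring suffices. The other four cases follow from our main result, Theorem~\ref{t:pi9}: even if a non-betweenness instance is promised to be satisfiable by a \emph{single} linear order, it is NP-hard to satisfy it with any constant number of linear orders.

The same result applies to \emph{phylogenetics}. The problem $k$-{\sc Tree Compatibility} asks whether $k$ rooted trees can together display a given set of rooted triplets. It is solvable in polynomial time for $k=1$~\cite{ASSU} and NP-complete for $k=2$~\cite{LSS} and $k=3$~\cite{IKLL}, and it was conjectured in~\cite{LSS,IKLL} to be NP-complete for all larger $k$. We show that, for every fixed $k$, it is NP-hard to distinguish instances for which two caterpillars suffice from instances for which $k$ arbitrary trees do not (Theorem~\ref{t:tree}). This proves the conjecture and rules out every constant-factor approximation of the minimum number of trees, unless $\mathrm{P}=\mathrm{NP}$. Since the case $k=1$ is easy, the number two is best possible.

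Earlier inapproximability results for these constraints concern the fraction that one order or one tree can satisfy; see Austrin, Manokaran and Wenner~\cite{AMW} and Chatziafratis and Makarychev~\cite{CM}. Closer to our setting are the recent preprints~\cite{FMW,OAI}, which show that 3-colorable graphs are NP-hard to color with any constant number of colors. They yield a weaker form of Theorem~\ref{t:tree}, with three caterpillars in place of two (see Section~\ref{sec:trees}). Our main results do not depend on these preprints. We use them only for two supplementary entries of Table~\ref{tab:summary}.

We then turn to the minimum number $\tau(n)$ of trees that display \emph{all} triplets on $n$ leaves, and to its counterpart $\tau_c(n)$ for caterpillars. It was shown in~\cite{IKLL} that $\tau(n)$ is unbounded and at most $O(\log n)$. Atkins~\cite{Atkins} improved this to
\[
\lceil\log\log n\rceil+1\leq\tau(n)\leq 2\lceil\log\log n\rceil+2 .
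\]
In a different language, Spencer~\cite{Spencer} had proved that $\tau_c(n)\leq\log\log n+\frac12\log\log\log n+O(1)$, and Ho\c{s}ten and Morris~\cite{HM} had determined $\tau_c(n)$ exactly. These results leave open whether arbitrary trees can avoid the second term. We prove that they cannot (Theorem~\ref{t:tau}). The final section lists what remains open.

\begin{table}
\begin{center}
\begin{tabular}{l l c c c}
 & & $k=1$ & every $k\geq2$ & $(s,k)$-hard for all $k\geq s$\\ \hline
$\Pi_0$ (linear ordering) & 123 & P & NPC & $s=3^{\,\dagger}$\\
$\Pi_1$ & 123, 132 & P & NPC & $s=2$\\
$\Pi_2$ & 123, 213, 231 & P & P & \\
$\Pi_3$ & 123, 231, 312, 321 & P & P & \\
$\Pi_4$ & 123, 231 & NPC & NPC & $s=2$\\
$\Pi_5$ (betweenness) & 123, 321 & NPC & NPC & $s=2^{\,\dagger}$\\
$\Pi_6$ & 123, 132, 231 & NPC & NPC & $s=2$\\
$\Pi_7$ (circular ordering) & 123, 231, 312 & NPC & P & \\
$\Pi_8$ & $S_3\setminus\{123,231\}$ & NPC & P & \\
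$\Pi_9$ (non-betweenness) & $S_3\setminus\{123,321\}$ & NPC & NPC & $s=1$\\
$\Pi_{10}$ & $S_3\setminus\{123\}$ & NPC & P & \\ \hline
Rooted triplets and trees & & P & NPC & $s=2$
\end{tabular}
\caption{Complexity with $k$ linear orders or trees. The case $k=1$ is from~\cite{GM,ASSU} and the case $k=2$ from~\cite{IKLL,LSS}. A problem is $(s,k)$-hard if it is NP-hard to distinguish instances for which $s$ orders or trees suffice from those for which $k$ do not. Entries marked $\dagger$ rely on~\cite{FMW,OAI}.}
\label{tab:summary}
\end{center}
\end{table}

\section{Preliminaries}

We write $[n]=\{1,\ldots,n\}$, and all logarithms are to base 2.

\subsection{Ternary permutation constraint satisfaction problems}

An instance consists of a finite set $X$ of \emph{variables} and a set $\cC$ of \emph{constraints}, which are ordered triples of distinct variables. A linear ordering $\alpha$ of $X$ \emph{$\Pi$-satisfies} $(x_1,x_2,x_3)$ if $\alpha(x_h)<\alpha(x_i)<\alpha(x_j)$ for some $hij\in\Pi$. We denote the reversal of $\alpha$ by $\bar\alpha$. For each fixed $k$ we consider the following problem, which is clearly in NP.

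\medskip
\noindent $k$-$\Pi_i$

\noindent{\bf Instance.} A set $X$ of variables and a set $\cC$ of constraints.

\noindent{\bf Question.} Are there $k$ linear orderings of $X$, not necessarily distinct, such that every member of $\cC$ is $\Pi_i$-satisfied by at least one of them?
\medskip

A `yes'-instance is called \emph{$k$-$\Pi_i$-satisfiable}. For $s\leq k$, we say that $\Pi_i$ is \emph{$(s,k)$-hard} if it is NP-hard to distinguish instances that are $s$-$\Pi_i$-satisfiable from instances that are not $k$-$\Pi_i$-satisfiable. In that case $k$-$\Pi_i$ is NP-complete.

When $k$ linear orderings $\alpha_1,\ldots,\alpha_k$ are under discussion, we write
\[
\sigma(x,y)=\{t\in[k]:\alpha_t(x)<\alpha_t(y)\}
\]
for distinct $x$ and $y$. Thus $\sigma(y,x)$ is the complement of $\sigma(x,y)$. We will use twice the classical fact that the subsets of $[k]$ can be partitioned into $\binom{k}{\lfloor k/2\rfloor}$ chains under inclusion~\cite{BTK}.

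\subsection{Phylogenetics background}

A \emph{tree} is a rooted binary tree with distinctly labeled leaves. It is a \emph{caterpillar} if its internal vertices form a directed path. A tree \emph{displays} the \emph{triplet} $ab|c$ if $c$ is not a descendant of the lowest common ancestor $\lca(a,b)$ of $a$ and $b$.

\medskip
\noindent $k$-{\sc Tree Compatibility}

\noindent{\bf Instance.} A set of triplets.

\noindent{\bf Question.} Are there $k$ trees such that every given triplet is displayed by at least one of them?
\medskip

Requiring the trees to be caterpillars gives $k$-{\sc Caterpillar Compatibility}. Both problems are in NP. The two parts of the next observation are used in~\cite{IKLL} and~\cite{Atkins}, respectively.

\begin{observation}\label{o:draw}
\emph{(i)} If the leaves of a caterpillar branch off from its path in the order $\alpha$, then it displays $ab|c$ whenever $c$ precedes both $a$ and $b$ in $\alpha$.

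\emph{(ii)} If a tree is drawn in the plane and its leaves are read from left to right, then the leaves below any vertex are consecutive. In particular, if the tree displays $ab|c$, then $c$ is not between $a$ and $b$.
\end{observation}

\subsection{A note on label cover and lexicographic orderings}

A \emph{label cover instance} with parameters $(\Delta,N,R)$ consists of disjoint finite sets $U$ and $V$ and, for each pair $(u,i)\in U\times[\Delta]$, an element $v(u,i)\in V$ and a map $f_{u,i}:[N]\to[R]$. A \emph{labeling} $\ell$ maps $U$ to $[N]$ and $V$ to $[R]$. It \emph{satisfies} $(u,i)$ if $f_{u,i}(\ell(u))=\ell(v(u,i))$. The \emph{value} of the instance is the largest fraction of pairs that one labeling satisfies. The instance is \emph{$\gamma$-smooth} if, for every $u\in U$ and all distinct $a,b\in[N]$, we have $f_{u,i}(a)=f_{u,i}(b)$ for at most $\gamma\Delta$ indices $i$.

\begin{theorem}[\cite{ALMSS,Raz,Khot}]\label{t:lc}
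For every $\gamma>0$ there are constants $\Delta,N,R$ such that it is NP-hard to distinguish $\gamma$-smooth instances with these parameters and value $1$ from those with value at most $\gamma$.
\end{theorem}

Without smoothness, this is the PCP theorem combined with parallel repetition of the clause--variable game for 3-SAT. Smoothness, which is due to Khot, can be added as follows. Let $T=\lceil1/\gamma\rceil$ and replace $U$ by $U^T$, with labels in $[N]^T$. For $(j,i)\in[T]\times[\Delta]$, join $(u_1,\ldots,u_T)$ to the tuple in which $u_j$ is replaced by $v(u_j,i)$, and apply $f_{u_j,i}$ to the $j$th entry of the label. Two distinct labels can collide for only one $j$. Value 1 is preserved, and the value does not increase, as one sees by fixing $j$ and all $u_h$ with $h\neq j$.

We also need a Ramsey-type theorem; see also~\cite{BST}.

\begin{theorem}[Fishburn and Graham~\cite{FG}]\label{t:fg}
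For all $N$ and $s$ there is an $M$ such that every linear ordering of $[M]^N$ is lexicographic, up to permuting the coordinates and reversing some of them, on some subgrid $S_1\times\cdots\times S_N$ with $|S_1|=\cdots=|S_N|=s$.
\end{theorem}

Applying this $k$ times to nested subgrids, we obtain, for large enough $M$, one subgrid on which $k$ given orderings all have this form. We call the most significant coordinate of such an ordering its \emph{leading coordinate}.

\section{Hardness results for any number of linear orderings}\label{sec:orders}

We begin with the easy cases. The first is taken from~\cite{IKLL}.

\begin{observation}\label{o:trivial}
If $i\in\{2,3,7,8,10\}$ and $k\geq2$, then every instance is $k$-$\Pi_i$-satisfiable.
\end{observation}

\begin{proof}
Each of these sets contains every permutation or its reversal, so any ordering $\alpha$ together with $\bar\alpha$ is a solution.
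\end{proof}

For a graph $G$, let $\cC_G$ consist of the constraints $(x,o,y)$ and $(y,o,x)$ for all edges $xy$, where $o$ is one additional variable. The encoding by sets in the next proof also appears in Atkins' lower bound for betweenness~\cite{Atkins}.

\begin{lemma}\label{l:star}
The set $\cC_G$ is $k$-$\Pi_5$-satisfiable if and only if $\chi(G)\leq2^k$. It is $k$-$\Pi_0$-satisfiable if and only if $\chi(G)\leq\binom{k}{\lfloor k/2\rfloor}$.
\end{lemma}

\begin{proof}
Any $k$ orderings assign to each vertex $x$ the set $\sigma(x,o)\subseteq[k]$, and every assignment of subsets arises in this way. The two constraints of an edge $xy$ are $\Pi_5$-satisfied precisely if $\sigma(x,o)\neq\sigma(y,o)$, which proves the first statement. They are $\Pi_0$-satisfied precisely if neither set contains the other. Given such an assignment, color each vertex by the chain that contains its set. Conversely, given a proper coloring, use distinct sets of size $\lfloor k/2\rfloor$ for distinct colors.
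\end{proof}

\begin{theorem}\label{t:pi05}
For every $k\geq2$, the problems $k$-$\Pi_0$ and $k$-$\Pi_5$ are NP-complete.
\end{theorem}

\begin{proof}
The problem 2-$\Pi_0$ is NP-complete by~\cite[Theorem 1]{IKLL}. In all other cases, Lemma~\ref{l:star} is a reduction from graph coloring with a fixed number, at least three, of colors.
\end{proof}

By~\cite{FMW,OAI}, for every $q\geq3$ it is NP-hard to distinguish 3-colorable graphs from graphs that are not $q$-colorable. Together with Lemma~\ref{l:star}, this gives the two entries marked $\dagger$ in Table~\ref{tab:summary}.

\medskip
We now come to non-betweenness. The reduction builds a digraph and requires that no vertex lies between two of its out-neighbors. It has two ingredients: a gadget that forces any $k$ orderings to single out $k$ labels, and a product that makes the gadgets of different elements of $U$ interact. The product is related to the multilayered label cover of~\cite{DGKR}. Decoding a dense set of binary words through the patterns it avoids is in the spirit of~\cite{DRS}, and Theorem~\ref{t:fg} was used for ordering CSPs in~\cite{BK}.

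Fix $k\geq1$, and set
\[
c=2^{2^k}\qquad\text{and}\qquad\gamma=\frac{1}{4^{k+1}c^2k^2}.
\]
Let $\Delta,N,R$ be given by Theorem~\ref{t:lc}, and consider a $\gamma$-smooth label cover instance with these parameters. Choose $M$ so that any $k$ linear orderings of $[M]^N$ have a common subgrid as in Theorem~\ref{t:fg} with $s=k+2$. Let
\[
Z=[\Delta]\times\{0,1\}^R\times[M]^N,
\]
where we regard elements of $\{0,1\}^R$ as functions on $[R]$. The \emph{cluster} $(i,g)$ is the set of all elements of $Z$ of the form $(i,g,x)$. For $u\in U$, let $W_u$ be the digraph on $Z$ that has an arc $(i,g,x)\to(i',g',x')$ precisely if
\begin{equation}\label{e:arc}
\text{for every }a\in[N],\qquad g(f_{u,i}(a))\neq g'(f_{u,i'}(a))\quad\text{or}\quad x_a<x'_a .
\end{equation}
Note that $W_u$ has no loops.

\begin{lemma}\label{l:gadget}
Let $u\in U$, let $(i,g)$ be a cluster, and let $\alpha_1,\ldots,\alpha_k$ be linear orderings of $Z$. There is a set $L\subseteq[N]$ with $1\leq|L|\leq k$ and the following property. If a cluster $(i',g')$ satisfies
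\[
g'(f_{u,i'}(a))\neq g(f_{u,i}(a))\qquad\text{for all }a\in L,
\]
then $W_u$ has arcs $z\to w$ and $w\to z'$, with $z,z'$ in $(i,g)$ and $w$ in $(i',g')$, such that $\sigma(z,w)$ and $\sigma(w,z')$ are complementary.
\end{lemma}

\begin{proof}
Identify the cluster $(i,g)$ with $[M]^N$. Choose a subgrid $S=S_1\times\cdots\times S_N$ with $|S_a|=k+2$ on which each $\alpha_t$ is lexicographic, with leading coordinate $a_t$ say. Let $L=\{a_1,\ldots,a_k\}$.

Suppose that $(i',g')$ is as in the statement. Then $(i',g')\neq(i,g)$. For each $a\in[N]$, choose $y_a$ with $\min S_a<y_a<\max S_a$, and put $w=(i',g',y)$. The restriction of $\alpha_t$ to $S$ consists of $k+2$ consecutive blocks, one for each value of coordinate $a_t$. At most one of these blocks has elements on both sides of $w$ in $\alpha_t$. Hence, for each $a\in L$, there is a value $r_a\in S_a$ whose block lies on one side of $w$ in every $\alpha_t$ with $a_t=a$.

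Set $x_a=x'_a=r_a$ for $a\in L$, and set $x_a=\min S_a$ and $x'_a=\max S_a$ for $a\notin L$. Let $z=(i,g,x)$ and $z'=(i,g,x')$. Both $z\to w$ and $w\to z'$ are arcs, because the first alternative in~\eqref{e:arc} holds for $a\in L$ and the second holds for $a\notin L$. In each $\alpha_t$, the elements $z$ and $z'$ lie in the same block, and this block is on one side of $w$. Thus $\sigma(z,w)=\sigma(z',w)$, which is the complement of $\sigma(w,z')$.
\end{proof}

Next we define the product. For $u\in U$ and $z=(i,g,x)\in Z$, let
\[
\key(u,z)=(v(u,i),g)\in V\times\{0,1\}^R .
\]
Let $d=2c|Z|$. The digraph $D$ has vertex set $(U\times Z)^d$. It has an arc \emph{of level $j$} from $p=(p_1,\ldots,p_d)$ to $q=(q_1,\ldots,q_d)$ if
\begin{itemize}
\item[(i)] $p_h=q_h$ for all $h<j$,
\item[(ii)] $p_j=(u,z)$ and $q_j=(u,z')$ for some $u\in U$ and some arc $z\to z'$ of $W_u$, and
\item[(iii)] $\key(p_h)=\key(q_h)$ for all $h>j$.
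\end{itemize}
Since $|Z|$ and $d$ depend only on $k$, we can construct $D$ in polynomial time.

\begin{lemma}\label{l:complete}
If the label cover instance has value $1$, then the vertices of $D$ can be partitioned into two sets that induce acyclic subdigraphs.
\end{lemma}

\begin{proof}
Let $\ell$ satisfy all pairs. For $z=(i,g,x)$, put
\[
\bit(u,z)=g(\ell(v(u,i)))=g(f_{u,i}(\ell(u)))\qquad\text{and}\qquad\rank(u,z)=x_{\ell(u)}.
\]
The first expression shows that $\bit(u,z)$ depends only on $\key(u,z)$. Partition the vertices $p$ according to the parity of $\sum_h\bit(p_h)$.

Consider an arc $p\to q$ of level $j$ inside one part. By (i) and (iii), we have $\bit(p_h)=\bit(q_h)$ for all $h\neq j$, and hence also for $h=j$. Applying~\eqref{e:arc} with $a=\ell(u)$ gives $\rank(p_j)<\rank(q_j)$. By (i), the vector $(\rank(p_1),\ldots,\rank(p_d))$ therefore increases lexicographically along the arc. So neither part contains a directed cycle.
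\end{proof}

The next lemma shows that every coloring of $D$ with $c$ colors depends only on keys on suitable copies of the gadgets. The important point is that the same coloring $\varphi$ of the keys serves for all of these copies.

\begin{lemma}\label{l:stable}
Let $F$ assign one of $c$ colors to each vertex of $D$. Then there are a coloring $\varphi$ of $V\times\{0,1\}^R$ with the same colors and a set $U_0\subseteq U$ with $|U_0|\geq|U|/2$ such that the following holds. For each $u\in U_0$, there is an injective map $\iota_u$ from $Z$ to the vertices of $D$ that sends arcs of $W_u$ to arcs of $D$ and satisfies
\[
F(\iota_u(z))=\varphi(\key(u,z))\qquad\text{for all }z\in Z .
\]
\end{lemma}

\begin{proof}
For a vertex $p$ and $0\leq j\leq d$, let
\[
P_j(p)=\{F(q): q_h=p_h\text{ for }h\leq j,\text{ and }\key(q_h)=\key(p_h)\text{ for }h>j\}.
\]
Then $P_0(p)\supseteq P_1(p)\supseteq\cdots\supseteq P_d(p)\neq\emptyset$, so $P_j(p)\neq P_{j-1}(p)$ for fewer than $c$ indices $j\in[d]$. Hence there is an index $j$ for which this inequality holds for less than a fraction $c/d=1/(2|Z|)$ of all vertices $p$. By averaging, we can fix the entries $p_h$ with $h\neq j$ so that it holds for less than this fraction of the choices of $p_j\in U\times Z$, that is, for fewer than $|U|/2$ choices. Let $U_0$ consist of the elements $u$ that occur in none of these choices.

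With the other entries fixed, $P_{j-1}(p)$ depends only on $\key(p_j)$. Let $\varphi(\key(p_j))$ be any member of this set, and color the remaining elements of $V\times\{0,1\}^R$ arbitrarily. If $u\in U_0$ and $p_j=(u,z)$, then $\varphi(\key(u,z))\in P_{j-1}(p)=P_j(p)$. So there is a vertex $\iota_u(z)$ of this color that has the fixed entries before position $j$, the entry $(u,z)$ at position $j$, and the fixed keys after position $j$. The map $\iota_u$ is injective and sends arcs of $W_u$ to arcs of level $j$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{t:pi9}
For every $k\geq1$, the problem $\Pi_9$ is $(1,k)$-hard.
\end{theorem}

\begin{proof}
We reduce from the problem in Theorem~\ref{t:lc}. The variables are the vertices of $D$, and
\[
\cC_D=\{(q,p,q'): q\text{ and }q'\text{ are distinct out-neighbors of }p\}.
\]
Thus each constraint asks that $p$ is not between $q$ and $q'$.

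First, suppose that the label cover instance has value 1, and take the two parts given by Lemma~\ref{l:complete}. List the first part so that its internal arcs point to the right, followed by the second part listed so that its internal arcs point to the left. A vertex of the first part then precedes all its out-neighbors, and a vertex of the second part follows all its out-neighbors. Hence $\cC_D$ is 1-$\Pi_9$-satisfiable.

Second, suppose that $\alpha_1,\ldots,\alpha_k$ together $\Pi_9$-satisfy $\cC_D$. We show that the value exceeds $\gamma$. As in the classical argument for arc colorings of digraphs~\cite{HE}, give each vertex $p$ the color
\[
F(p)=\{\sigma(p,q):p\to q\text{ is an arc of }D\}.
\]
There are at most $c$ colors. No $F(p)$ contains two complementary sets, for otherwise $p$ would lie between the same two out-neighbors in all $k$ orderings. Let $\varphi$, $U_0$ and the maps $\iota_u$ be given by Lemma~\ref{l:stable}. We construct short lists of labels for both sides of the instance.

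\emph{Lists for $V$.} For $v\in V$, let $\theta(v)$ be a most frequent color among the values $\varphi(v,g)$, and let $G_v=\{g:\varphi(v,g)=\theta(v)\}$. Then $|G_v|\geq2^R/c$. Call a set $J\subseteq[R]$ with $1\leq|J|\leq k$ \emph{deficient} for $v$ if some function $J\to\{0,1\}$ is not the restriction of any member of $G_v$. If there were $4^k$ pairwise disjoint deficient sets, then
\[
|G_v|/2^R\leq(1-2^{-k})^{4^k}\leq e^{-2^k}<1/c,
\]
a contradiction. Let $B(v)$ be the union of a maximal family of pairwise disjoint deficient sets. Then $|B(v)|\leq k4^k$, and $B(v)$ meets every set that is deficient for $v$.

\emph{Lists for $U_0$.} Let $u\in U_0$, and use $\iota_u$ to regard $\alpha_1,\ldots,\alpha_k$ as orderings of $Z$ and $F$ as a coloring of $Z$. All elements of a cluster $(i,g)$ have color $\varphi(v(u,i),g)$. For each color $\theta$ that occurs on $Z$, choose one cluster $(i_\theta,g_\theta)$ of that color, and let $L(u,\theta)$ be the set that Lemma~\ref{l:gadget} provides for it. The union $L(u)$ of these sets has at most $ck$ elements. By smoothness, $f_{u,i}$ is injective on $L(u)$ for all but a fraction $\binom{ck}{2}\gamma<\frac12$ of the indices $i$.

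Take such an index $i$, and write $v=v(u,i)$ and $\theta=\theta(v)$. The color $\theta$ occurs on $Z$, namely on the clusters $(i,g)$ with $g\in G_v$. We claim that $f_{u,i}(L(u,\theta))$ is deficient for $v$. If it is not, then by injectivity there is a $g\in G_v$ with
\[
g(f_{u,i}(a))\neq g_\theta(f_{u,i_\theta}(a))\qquad\text{for all }a\in L(u,\theta).
\]
Lemma~\ref{l:gadget} gives arcs $z\to w\to z'$ between vertices of color $\theta$ such that $\sigma(z,w)$ and $\sigma(w,z')$ are complementary. These two sets belong to $F(z)$ and $F(w)$, respectively, and $F(z)=F(w)=\theta$. This contradiction proves the claim. It follows that $f_{u,i}(L(u))$ meets $B(v)$.

We have shown that $f_{u,i}(L(u))$ meets $B(v(u,i))$ for at least a quarter of all pairs $(u,i)$. Choose the labels independently and uniformly from the lists $L(u)$ and $B(v)$, and arbitrarily where a list is undefined or empty. The expected fraction of satisfied pairs is at least
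\[
\frac14\cdot\frac1{ck}\cdot\frac1{k4^k}>\gamma .
\]
Hence, if the value is at most $\gamma$, then $\cC_D$ is not $k$-$\Pi_9$-satisfiable.
\end{proof}

\begin{theorem}\label{t:pi146}
For each $i\in\{1,4,6\}$ and every $k\geq2$, the problem $\Pi_i$ is $(2,k)$-hard.
\end{theorem}

\begin{proof}
Let $\Lambda=\{123,132,231,321\}$ be the set of patterns in which the symbol 1 is not in the middle. For each $i\in\{1,4,6\}$, the members of $\Pi_i$ together with their reversals form exactly $\Lambda$. Given an instance of $\Pi_9$, replace each constraint $(q,p,q')$ by $(p,q,q')$. If $\alpha$ $\Pi_9$-satisfies the original instance, then $\alpha$ and $\bar\alpha$ together $\Pi_i$-satisfy the new one. Conversely, since $\Pi_i\subseteq\Lambda$, any $k$ orderings that $\Pi_i$-satisfy the new instance also $\Pi_9$-satisfy the original. Now apply Theorem~\ref{t:pi9}.
\end{proof}

Observation~\ref{o:trivial} and Theorems~\ref{t:pi05}, \ref{t:pi9} and~\ref{t:pi146} give the full classification.

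\begin{theorem}\label{t:class}
Let $k\geq2$. The problem $k$-$\Pi_i$ is NP-complete for $i\in\{0,1,4,5,6,9\}$, and has only `yes'-instances for $i\in\{2,3,7,8,10\}$.
\end{theorem}

\section{An extension to phylogenetic trees and digraphs}\label{sec:trees}

The hardness proof for three trees in~\cite{IKLL} has to convert trees into caterpillars. With Theorem~\ref{t:pi9} available, it is enough to draw them in the plane.

\begin{theorem}\label{t:tree}
For every $k\geq2$, it is NP-hard to distinguish triplet sets that are displayed by two caterpillars from triplet sets that are not displayed by any $k$ trees. In particular, $k$-{\sc Tree Compatibility} and $k$-{\sc Caterpillar Compatibility} are NP-complete.
\end{theorem}

\begin{proof}
Given an instance of $\Pi_9$, replace each constraint $(q,p,q')$ by the triplet $qq'|p$.

First, suppose that one ordering $\alpha$ satisfies all constraints. Then, for each constraint, $p$ precedes both $q$ and $q'$ in $\alpha$ or in $\bar\alpha$. By Observation~\ref{o:draw}(i), the two corresponding caterpillars display all the triplets.

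Second, suppose that $k$ trees display all the triplets. Draw each tree in the plane, and append any missing variables to its leaf order. By Observation~\ref{o:draw}(ii), the resulting $k$ orderings $\Pi_9$-satisfy all constraints. The result follows from Theorem~\ref{t:pi9}.
\end{proof}

For comparison, here is what follows directly from the hardness of coloring in~\cite{FMW,OAI}. Given a graph, take the triplet $qq'|p$ for all distinct neighbors $q,q'$ of each vertex $p$. If the graph is 3-colorable, then three caterpillars suffice, each starting with one color class. If $k$ trees suffice, then the map $F$ from the proof of Theorem~\ref{t:pi9} is a proper coloring with at most $2^{2^k}$ colors. This gives Theorem~\ref{t:tree} with three caterpillars instead of two.

A link between $\Pi_1$ and the \emph{dichromatic number} was noted in~\cite{IKLL}. This is the least number of acyclic sets that partition the vertices of a digraph, and deciding whether it is at most two is NP-complete~\cite{BFJKM}. Conditional hardness results for related gap problems appear in~\cite{Svensson,KN}. Our construction gives the following.

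\begin{corollary}
For every $k\geq2$, it is NP-hard to distinguish digraphs of dichromatic number at most two from digraphs of dichromatic number greater than $k$.
\end{corollary}

\begin{proof}
Use the digraph $D$ of Section~\ref{sec:orders}. If the label cover instance has value 1, apply Lemma~\ref{l:complete}. Conversely, suppose that $D$ has a partition into $k$ acyclic sets. For each set, take an ordering that starts with a topological ordering of that set. Every vertex precedes all its out-neighbors in one of these orderings. So $\cC_D$ is $k$-$\Pi_9$-satisfiable, and the proof of Theorem~\ref{t:pi9} shows that the value exceeds $\gamma$.
\end{proof}

\section{Trees are hardly better than caterpillars}\label{sec:tau}

Recall that $\tau(n)$ and $\tau_c(n)$ are the least numbers of trees and of caterpillars, respectively, that display all triplets on $n$ leaves. The upper bound is Spencer's, and we include the short proof.

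\begin{lemma}[Spencer~\cite{Spencer}]\label{l:spencer}
$\tau(n)\leq\tau_c(n)\leq\log\log n+\frac12\log\log\log n+O(1)$.
\end{lemma}

\begin{proof}
Let $k\geq4$, and let $S_1,\ldots,S_m$ be the subsets of $[k]$ that have size $\lfloor k/2\rfloor$ and contain 1. Then $m=\Omega(2^k/\sqrt k)$. For $i\neq j$, all four combinations of membership and non-membership in $S_i$ and $S_j$ occur. Let $\alpha_t$ order $\{0,1\}^m$ lexicographically, with 0 before 1 in coordinate $j$ precisely if $t\in S_j$. Given distinct words $a,b,c$, let $i$ and $j$ be the first coordinates in which $c$ differs from $a$ and from $b$. Whether $c$ precedes $a$ depends only on whether $t\in S_i$, and similarly for $b$ and $S_j$. If $i=j$, the two conditions coincide. So $c$ precedes both words in some $\alpha_t$, and $\tau_c(2^m)\leq k$.
\end{proof}

For the lower bound, fix trees $T_1,\ldots,T_k$ that display all triplets on a set $X$ of $n$ leaves. We repeatedly pass to a smaller set of leaves, and bound the loss in terms of a shrinking family of subsets of $[k]$. This requires some definitions.

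A \emph{state} is a pair $(Y,x)$, where $Y\subseteq X$ and $x=(x_1,\ldots,x_k)$ is a sequence of leaves in $X\setminus Y$. A set $S\subseteq[k]$ \emph{separates} the state if, for every ordered pair of distinct leaves $a,b\in Y$, there is a $t\in S$ such that $T_t$ displays $x_tb|a$. Supersets of separating sets are separating. A set is \emph{live} if neither it nor its complement separates the state. We write $\up(S)$ for the family of live supersets of $S$, including $S$ itself if it is live.

A state $(C,x')$ \emph{refines} $(Y,x)$ if $C\subseteq Y$ and, for all $t$ and all distinct $a,b\in C$, the tree $T_t$ displays $x'_tb|a$ whenever it displays $x_tb|a$. Separating sets remain separating under refinement, so the family of live sets can only shrink.

Given a state $(Y,x)$, restrict $T_t$ to $Y\cup\{x_t\}$ and draw it in the plane as follows. The leaf $x_t$ is rightmost. At each internal vertex that is not on the path from the root to $x_t$, the left child has at most as many leaves below it as the right child. For distinct $a,b\in Y$, define $\sigma(a,b)$ with respect to the $k$ resulting leaf orders. Let $\delta_t(a,b)$ be the number of edges to left children on the path from the root to $\lca(a,b)$ in the $t$th drawing.

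\begin{lemma}\label{l:basic}
\emph{(i)} Let $a,b\in Y$ be distinct. Every set $S\subseteq[k]$ that differs from $\sigma(a,b)$ only in indices $t$ with $\delta_t(a,b)>0$ is live. In particular, $\sigma(a,b)$ is live.

\emph{(ii)} For $p\in Y$, $t\in[k]$ and $j\geq1$, at most $2^{1-j}|Y|$ leaves $b$ satisfy $\delta_t(b,p)\geq j$.
\end{lemma}

\begin{proof}
(i) If $T_t$ displays $x_tb|a$, then $\delta_t(a,b)=0$ and $a$ is to the left of $b$, so $t\in S$. Likewise, if $T_t$ displays $x_ta|b$, then $t\notin S$. Hence neither the complement of $S$ nor $S$ separates the state.

(ii) All such leaves lie below the $j$th left edge on the path from the root to $p$. At most $|Y|$ leaves lie below the first left edge, and each further left edge at least halves this number.
\end{proof}

Let $P\subseteq Y$ and $b\in Y\setminus P$. The \emph{$P$-profile} of $b$ has one entry for each $(p,t)\in P\times[k]$. This entry is the word `left' if $b$ is to the left of $p$ in the $t$th drawing, and is the number $\delta_t(b,p)$ otherwise. In the latter case the entry determines $\lca(b,p)$, because the path from the root to $p$ leaves this vertex by a left edge.

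\begin{lemma}\label{l:pivot}
Let $C\subseteq Y\setminus P$ be a non-empty set of leaves that all have the same $P$-profile. Then $(Y,x)$ has a refinement $(C,x')$ that is separated by each of the sets $\sigma(b,p)$ with $b\in C$ and $p\in P$.
\end{lemma}

\begin{proof}
In the $t$th drawing, each leaf of $P\cup\{x_t\}$ is either to the left of all of $C$ or to the right of all of $C$. Let $x'_t$ be the leftmost of those on the right. Suppose that $q\in P\cup\{x_t\}$ is on the right and that $T_t$ displays $qb|a$, where $a,b\in C$. Then $x'_t$ equals $q$ or lies between $b$ and $q$, so it is a descendant of $\lca(q,b)$. Hence $T_t$ displays $x'_tb|a$. Taking $q=x_t$ shows that $(C,x')$ refines $(Y,x)$.

Now let $p\in P$, and let $a,b\in C$ be distinct. Some tree $T_t$ displays $pb|a$. If $p$ were to the left of $C$ in this tree, the common profile would give $\lca(a,p)=\lca(b,p)$, which is impossible. So $t\in\sigma(b,p)$, and the previous paragraph with $q=p$ shows that $T_t$ displays $x'_tb|a$. As $\sigma(b,p)$ is the same for all $b\in C$, this set separates $(C,x')$.
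\end{proof}

Fix a partition of the subsets of $[k]$ into $\binom{k}{\lfloor k/2\rfloor}$ chains. The next lemma says that we can either remove many live sets at a moderate cost, or halve one chain at a small cost.

\begin{lemma}\label{l:step}
Let $k$ be sufficiently large. Every state $(Y,x)$ with $|Y|\geq k^3$ has a refinement $(C,x')$ with $C\neq\emptyset$ for which one of the following holds.
\begin{itemize}
\item[\emph{(A)}] $\log(|Y|/|C|)=O(k\log k)$, and the number of live sets drops by at least $k^2$.
\item[\emph{(B)}] $\log(|Y|/|C|)=O(\log^2k)$, and some chain that contains a live set loses at least half of its live sets.
\end{itemize}
\end{lemma}

\begin{proof}
Let $m=k^2$ and $J=\lceil4\log k\rceil+1$. Say that $b$ is \emph{close} to $p$ if $\delta_t(b,p)\geq J$ for some $t$. By Lemma~\ref{l:basic}(ii), at most $|Y|/k^3$ leaves are close to any given leaf.

Call an ordered pair $(b,p)$ of distinct leaves of $Y$ \emph{ordinary} if
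\[
|\up(\sigma(b,p))|<m\qquad\text{and}\qquad|\{q\in Y\setminus\{b\}:\sigma(b,q)=\sigma(b,p)\}|\geq\frac{|Y|}{20m}.
\]
Call $b$ \emph{exceptional} if there are at least $|Y|/5$ leaves $p\neq b$ for which $(b,p)$ is not ordinary.

First, suppose that at least $|Y|/10$ leaves are exceptional. Draw $p_1,p_2,\ldots$ independently and uniformly from $Y$. For an exceptional leaf $b$, let $H_j(b)$ be the union of the families $\up(\sigma(b,p_i))$ over all $i\leq j$ with $p_i\neq b$.

Assume that $|H_j(b)|<m$. If $(b,p)$ is not ordinary and $\sigma(b,p)\in H_j(b)$, then $\up(\sigma(b,p))\subseteq H_j(b)$, so it is the second condition that fails for $(b,p)$. There are therefore at most $|Y|/20$ such leaves $p$. It follows that $\sigma(b,p_{j+1})$ is a live set outside $H_j(b)$ with probability at least $\frac15-\frac1{20}=\frac3{20}$. So the expected number of draws until $|H_j(b)|\geq m$ is less than $7m$. By Markov's inequality, $r=14m$ draws suffice with probability at least $\frac12$. Hence we can fix $P=\{p_1,\ldots,p_r\}$ so that $|H_r(b)|\geq m$ for at least $|Y|/20$ leaves $b$.

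Discard those of these leaves that belong to $P$ or are close to a member of $P$. This removes at most $r+r|Y|/k^3\leq28|Y|/k$ leaves, so at least $|Y|/40$ remain. As $b$ runs through the remaining leaves from left to right in the $t$th drawing, the entry $(p,t)$ of its profile is first `left' and then non-increasing in $\{0,\ldots,J-1\}$. It thus changes at most $J$ times. Consequently, the remaining leaves have at most $(1+rJ)^k=2^{O(k\log k)}$ different $P$-profiles. Let $C$ be a largest class with a common profile, and let $b\in C$. In the refinement given by Lemma~\ref{l:pivot}, no member of $H_r(b)$ is live. So (A) holds.

Second, suppose that fewer than $|Y|/10$ leaves are exceptional. Then fewer than $\frac3{10}|Y|^2<\binom{|Y|}{2}$ ordered pairs fail to be ordinary. So there are leaves $a,b$ such that both $(a,b)$ and $(b,a)$ are ordinary. Let $\cK$ be the chain that contains the live set $\sigma(a,b)$. If at least half of the live sets in $\cK$ are supersets of $\sigma(a,b)$, put $p=b$ and $S=\sigma(a,b)$. Otherwise, at least half are subsets of $\sigma(a,b)$, and we put $p=a$ and $S=\sigma(b,a)$. If $S$ separates a refinement, then no superset of $S$ and no subset of its complement is live there. In either case, $\cK$ then loses at least half of its live sets.

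Since both pairs are ordinary, $|\up(S)|<m$ and at least $|Y|/(20m)$ leaves $q$ satisfy $\sigma(q,p)=S$. At least $|Y|/(40m)$ of these leaves are not close to $p$. For such a leaf $q$, let
\[
Q(q)=\{t\in[k]\setminus S:\delta_t(q,p)>0\}.
\]
By Lemma~\ref{l:basic}(i), we have $S\cup Q'\in\up(S)$ for every $Q'\subseteq Q(q)$. Hence $|Q(q)|<\log m$, and there are fewer than $m$ possibilities for $Q(q)$. The $\{p\}$-profile of $q$ is determined by $Q(q)$ and the numbers $\delta_t(q,p)<J$ for $t\in Q(q)$. So at most $mJ^{\log m}=2^{O(\log^2k)}$ profiles occur. Applying Lemma~\ref{l:pivot} to a largest class gives (B).
\end{proof}

\begin{theorem}\label{t:tau}
As $n\to\infty$,
\[
\tau(n)=\log\log n+\tfrac12\log\log\log n+O(\log\log\log\log n).
\]
In particular, $\tau_c(n)-\tau(n)=O(\log\log\log\log n)$.
\end{theorem}

\begin{proof}
Let $k=\tau(n)$, which tends to infinity with $n$~\cite{IKLL}. Start with a state in which $x_1=\cdots=x_k$ and $Y$ consists of the other $n-1$ leaves. Apply Lemma~\ref{l:step} repeatedly until $|Y|<k^3$. There are at most $2^k/k^2$ steps of type (A). A chain has at most $k+1$ members, so it is responsible for at most $1+\log(k+1)$ steps of type (B). Adding up the losses, we get
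\[
\log(n-1)\leq3\log k+\frac{2^k}{k^2}\,O(k\log k)+\binom{k}{\lfloor k/2\rfloor}O(\log^3k)=O\!\left(\frac{2^k\log^3k}{\sqrt k}\right).
\]
With $\lambda=\log\log n$, this says that
\[
k\geq\lambda+\tfrac12\log k-O(\log\log k).
\]
For large $n$ it follows that $k\geq\lambda$, while $k\leq2\lambda$ by Lemma~\ref{l:spencer}. Therefore $k\geq\lambda+\frac12\log\lambda-O(\log\log\lambda)$. Combining this with Lemma~\ref{l:spencer} proves both statements.
\end{proof}

\section{Open problems}

The complexity of $k$-$\Pi_i$ and of $k$-{\sc Tree Compatibility} is now known for every $k$, but the last column of Table~\ref{tab:summary} may not be final. We have not shown that $\Pi_0$ is $(2,k)$-hard for all $k$. This would follow if betweenness were $(1,k)$-hard for all $k$, by including each constraint together with its reversal. Whether $\Pi_4$ and $\Pi_6$ are $(1,k)$-hard is also left open.

Lemma~\ref{l:spencer} covers any set of triplets on $n$ leaves with $O(\log\log n)$ caterpillars, whereas Theorem~\ref{t:tree} only excludes a constant number. It would be interesting to know how many trees an efficient algorithm needs when two are promised to suffice. Finally, Theorem~\ref{t:tau} shows that $\tau(n)$ and $\tau_c(n)$ have the same first two terms, but it does not answer the question from~\cite{IKLL} of whether they are always equal.

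\end{document}
```

Correction to the first paragraph of the Introduction: the sentence citing [IKLL] should begin "Van Iersel, Kelk, Lekić and Linz studied the covering version".
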